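# A short proof that induced Specht modules have Specht filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Mathas's filtration theorem for induced Specht modules of cyclotomic Hecke algebras, degenerate or not, over any commutative ring. The proof is a comparison of ranks inside the algebra itself. It quotes only the two basis theorems that underlie the definitions of induction and of Specht modules.

## 1. The theorem and its earlier proofs

Let $H_n$ be an Ariki–Koike algebra or a degenerate cyclotomic Hecke algebra of type $G(\ell,1,n)$, with arbitrary parameters, over a commutative ring $R$ with $1$. Draw the components of a multipartition one below another, with the first on top. Write $\alpha>\beta$ if the node $\alpha$ is in a higher row than $\beta$.

**Theorem** (Mathas [M]). *Let $\mu$ be a multipartition of $n$ with addable nodes $\alpha_1>\dots>\alpha_a$. Then $\operatorname{Ind}S(\mu)=S(\mu)\otimes_{H_n}H_{n+1}$ has a filtration by $H_{n+1}$-submodules*
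$$0=I_0\subset I_1\subset\dots\subset I_a=\operatorname{Ind}S(\mu),\qquad I_j/I_{j-1}\cong S(\mu\cup\alpha_j).$$

This is the order used in [M, §3], where the lowest addable node lies in component $\ell$. The inequality between components is misprinted in [M, §2].

**Earlier proofs.** For $\ell=1$ the result goes back to James [J, §17] and Dipper–James [DJ]. I know of two approaches for general $\ell$.

1. Mathas [M] induces the permutation module $m_\mu H_n$. He relies on the semistandard basis theorem and the Specht filtration of permutation modules [DJM, 4.14 and 4.15]. He factorises the semistandard basis elements using double cosets and Bruhat-minimal tableaux, compares dimensions over a field, and then changes the base ring.
2. Hu and Mathas [HM], extending ideas of Ryom-Hansen [RH], prove a graded version using Murphy-type bases. They first need refined dominance properties of these bases, stronger than cellularity, which they obtain from seminormal forms. The later treatment by Evseev and Mathas [EM] also rests on a semisimple deformation and seminormal bases.

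My account of papers other than [M] is from memory.

**What is new.** The new step is the direct proof of Proposition 3. If a right ideal of $H_n$ is spanned by whole rows of the Murphy basis, then the induced right ideal is spanned by the rows obtained by adding $n+1$ in all possible ways. A Specht module is by definition a quotient of two such ideals, so the theorem follows at once.

This removes the main prerequisite of each earlier approach and puts nothing in its place. No permutation modules, semistandard tableaux, double cosets, Garnir relations, seminormal forms or changes of ring are used. The restriction rule and a refined dominance property become short corollaries (§4).

**What is borrowed.** Formula (1) below is essentially [M, Lemma 3.4], and the idea of finishing with a count appears in the proof of [M, Theorem 3.6]. The count itself is classical; see [S]. Both are proved here in full. The description of the induced module by Murphy elements occurs in [RH], [M] and [HM].

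## 2. Definitions and standard facts

Fix $Q_1,\dots,Q_\ell\in R$ and $q\in R^\times$. The algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$, which satisfy the type $A$ braid relations, and commuting elements $L_1,\dots,L_n$. The other relations are $\prod_e(L_1-Q_e)=0$, $\;T_iL_j=L_jT_i$ for $j\ne i,i+1$, and

* $(T_i-q)(T_i+1)=0$ and $L_{i+1}=q^{-1}T_iL_iT_i$ in the Ariki–Koike case, where $T_0=L_1$;
* $T_i^2=1$ and $L_{i+1}=T_iL_iT_i+T_i$ in the degenerate case.

In both cases $T_i$ commutes with $L_i+L_{i+1}$ and $L_iL_{i+1}$. Hence:

**(F1)** *If $Q\in R$ and $b\neq i$, then $T_i$ commutes with $(L_1-Q)\cdots(L_b-Q)$.*

Put $s_i=(i,i+1)$, and define $T_w$ for $w\in\mathfrak S_n$ using any reduced expression. The elements $L_1^{c_1}\cdots L_n^{c_n}T_w$ with $0\le c_i<\ell$ form an $R$-basis of $H_n$ ([AK, Theorem 3.10], [AMR, §6]). Hence:

**(F2)** *$H_n$ is a subalgebra of $H_{n+1}$, and $H_{n+1}$ is a free left $H_n$-module of rank $\ell(n+1)$.*

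For an $\ell$-multipartition $\lambda$ of $n$, let $\operatorname{Std}(\lambda)$ be the set of standard $\lambda$-tableaux, and put $f_\lambda=|\operatorname{Std}(\lambda)|$. We read tableaux along their rows, from the top row to the bottom one. Let $\mathfrak t^\lambda$ be the tableau with reading word $1,2,\dots,n$, and let $\mathfrak S_\lambda$ be its row stabiliser.

Permutations act on entries from the right, and $d(\mathfrak t)$ is defined by $\mathfrak t=\mathfrak t^\lambda d(\mathfrak t)$. Its length is the number of inversions in the reading word of $\mathfrak t$. With $b_e(\lambda)=|\lambda^{(1)}|+\dots+|\lambda^{(e-1)}|$, set
$$x_\lambda=\sum_{w\in\mathfrak S_\lambda}T_w,\qquad p_\lambda=\prod_{e=2}^{\ell}\ \prod_{j=1}^{b_e(\lambda)}(L_j-Q_e),\qquad m_\lambda=x_\lambda p_\lambda,$$
$$m_{\mathfrak{st}}=T_{d(\mathfrak s)^{-1}}\,m_\lambda\,T_{d(\mathfrak t)}\qquad(\mathfrak s,\mathfrak t\in\operatorname{Std}(\lambda)).$$
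By (F1), $p_\lambda$ commutes with $T_w$ for all $w\in\mathfrak S_\lambda$.

Dominance, $\kappa\unrhd\lambda$, means that $b_e(\kappa)+\sum_{i\le r}\kappa^{(e)}_i\ge b_e(\lambda)+\sum_{i\le r}\lambda^{(e)}_i$ for all $e$ and $r$. Let $H_n^{\rhd\lambda}$ be the span of the $m_{\mathfrak{st}}$ whose shape strictly dominates $\lambda$. The cellular basis theorem ([DJM, Theorem 3.26], [AMR, §6]) states:

**(F3)** *The $m_{\mathfrak{st}}$ form an $R$-basis of $H_n$, the Murphy basis. Each $H_n^{\rhd\lambda}$ is a two-sided ideal. For $\mathfrak s,\mathfrak t\in\operatorname{Std}(\lambda)$ and $g\in H_n$,*
$$m_{\mathfrak{st}}\,g\equiv\sum_{\mathfrak v\in\operatorname{Std}(\lambda)}r_{\mathfrak{tv}}(g)\,m_{\mathfrak{sv}}\pmod{H_n^{\rhd\lambda}},$$
*where the scalars $r_{\mathfrak{tv}}(g)$ do not depend on $\mathfrak s$.*

The **Specht module** $S(\lambda)$ is the submodule of $H_n/H_n^{\rhd\lambda}$ with basis $m_{\mathfrak t}=m_{\mathfrak t^\lambda\mathfrak t}+H_n^{\rhd\lambda}$, for $\mathfrak t\in\operatorname{Std}(\lambda)$. Thus $m_{\mathfrak t}g=\sum_{\mathfrak v}r_{\mathfrak{tv}}(g)m_{\mathfrak v}$.

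Note that (F3) concerns one algebra at a time. It asserts no relation between the bases of $H_n$ and $H_{n+1}$.

## 3. The proof

Write $A=H_n$ and $B=H_{n+1}$. Let $\lambda$ be a multipartition of $n$, let $\mathfrak s\in\operatorname{Std}(\lambda)$, and let $\alpha$ be an addable node of $\lambda$. Then $\mathfrak s\cup\alpha$ denotes $\mathfrak s$ with $n+1$ placed in $\alpha$. Every standard tableau $\mathfrak u$ of size $n+1$ is uniquely of this form, and we write $\mathfrak u^-=\mathfrak s$.

**Lemma 1.** *Let $\nu=\lambda\cup\alpha$. There is an $h\in B$ such that*
$$m_{\mathfrak s\cup\alpha,\,\mathfrak v}=m_{\mathfrak s\mathfrak t^\lambda}\,h\,T_{d(\mathfrak v)}\qquad\text{for all }\mathfrak s\in\operatorname{Std}(\lambda),\ \mathfrak v\in\operatorname{Std}(\nu).$$

*Proof.* Let $k$ be the entry of $\mathfrak t^\nu$ in the node $\alpha$. Put $C=T_nT_{n-1}\cdots T_k$, with $C=1$ if $k=n+1$. Since $\mathfrak t^\nu s_k\cdots s_n=\mathfrak t^\lambda\cup\alpha$, we have $d(\mathfrak s\cup\alpha)=s_k\cdots s_n\,d(\mathfrak s)$. The lengths add, because the entry $n+1$ contributes $n+1-k$ inversions. So $T_{d(\mathfrak s\cup\alpha)^{-1}}=T_{d(\mathfrak s)^{-1}}C$, and it suffices to prove
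$$Cm_\nu\in m_\lambda B.\tag{1}$$

*The factor $x_\nu$.* Since $k$ ends its row, its stabiliser $G$ in $\mathfrak S_\nu$ is generated by the $s_i\in\mathfrak S_\nu$ with $i\ne k-1,k$. Hence $x_\nu=\big(\sum_{w\in G}T_w\big)D$, where $D$ is the sum of the $T_d$ over the shortest representatives of the cosets $Gd\subseteq\mathfrak S_\nu$. The braid relations give
$$CT_i=T_iC\quad(i<k-1),\qquad CT_i=T_{i-1}C\quad(k<i\le n).$$
This renumbering carries the Coxeter generators of $G$ to those of $\mathfrak S_\lambda$. Therefore $Cx_\nu=x_\lambda CD$.

*The factor $p_\nu$.* For $k-1\le i\le n+1$, let $y_i$ be the product defining $p_\nu$, with each upper limit $b_e(\nu)$ that satisfies $k\le b_e(\nu)\le i$ lowered by one. Then
$$y_{k-1}=p_\nu,\qquad y_{n+1}=p_\lambda,\qquad y_{i-1}\in y_iB\quad(k\le i\le n+1).$$
For $k\le i\le n$, no upper limit in $y_i$ equals $i$. So $T_i$ commutes with $y_i$ by (F1), and hence $T_iy_{i-1}B\subseteq y_iB$. Applying this for $i=k,\dots,n$ in turn gives $Cp_\nu\in y_nB\subseteq p_\lambda B$.

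Since $D$ commutes with $p_\nu$, we obtain $Cm_\nu=x_\lambda Cp_\nu D\in x_\lambda p_\lambda B$. This is (1). ∎

Write $\lambda\to\nu$ if $\nu$ is obtained from $\lambda$ by adding a node.

**Lemma 2.** *If $|\lambda|=n$, then $\sum_{\lambda\to\nu}f_\nu=\ell(n+1)f_\lambda$.*

*Proof.* Compare the paths $\lambda\to\nu\leftarrow\kappa$ with the paths $\lambda\leftarrow\rho\to\kappa$. For $\kappa\neq\lambda$ they correspond bijectively, via $\nu=\lambda\cup\kappa$ and $\rho=\lambda\cap\kappa$. For $\kappa=\lambda$ there are $\ell$ more paths of the first kind, since each component has one more addable node than it has removable nodes. The case $n=0$ is clear, and induction on $n$ gives
$$\sum_{\lambda\to\nu}f_\nu=\sum_{\lambda\to\nu\leftarrow\kappa}f_\kappa=\ell f_\lambda+\sum_{\lambda\leftarrow\rho\to\kappa}f_\kappa=\ell f_\lambda+\ell n\sum_{\rho\to\lambda}f_\rho=\ell(n+1)f_\lambda.\qquad∎$$

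For a set $X$ of standard tableaux of size $n$, of any shapes, define
$$A_X=\operatorname{span}_R\{m_{\mathfrak{st}}:\mathfrak s\in X\}\subseteq A,\qquad B_X=\operatorname{span}_R\{m_{\mathfrak{uv}}:\mathfrak u^-\in X\}\subseteq B.$$
In each case the second index runs over all standard tableaux of the same shape as the first.

**Proposition 3.** *If $A_X$ is a right ideal of $A$, then $A_XB=B_X$.*

*Proof.* By Lemma 1, $B_X\subseteq A_XB$. By (F2), $A_XB$ is isomorphic as an $R$-module to a direct sum of $\ell(n+1)$ copies of $A_X$. It is therefore free of rank
$$\ell(n+1)\sum_{\mathfrak s\in X}f_{\operatorname{Shape}(\mathfrak s)}.$$
By Lemma 2, this is also the rank of $B_X$.

Let $\pi:B\to B_X$ be the projection that kills all the other Murphy basis elements. Its restriction $A_XB\to B_X$ is a surjection between free $R$-modules of the same finite rank. Such a map is bijective, because its matrix has a one-sided inverse and hence a unit determinant. For $z\in A_XB$, the element $z-\pi(z)$ lies in $A_XB$ and is killed by $\pi$. Hence $z=\pi(z)\in B_X$. ∎

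**Proof of the Theorem.** Let $X$ be the set of standard tableaux whose shape strictly dominates $\mu$, and let $Y=X\cup\{\mathfrak t^\mu\}$. By (F3), $A_X\subset A_Y$ are right ideals, and $S(\mu)=A_Y/A_X$ by definition. Since $B$ is free over $A$, Proposition 3 gives
$$\operatorname{Ind}S(\mu)\cong A_YB/A_XB=B_Y/B_X.$$

Put $\nu_j=\mu\cup\alpha_j$ and $\mathfrak u_j=\mathfrak t^\mu\cup\alpha_j$, so that $\nu_1\rhd\dots\rhd\nu_a$. Then $B_Y/B_X$ has the basis
$$\{\,m_{\mathfrak u_i\mathfrak v}+B_X:\ 1\le i\le a,\ \mathfrak v\in\operatorname{Std}(\nu_i)\,\}.\tag{2}$$
Let $I_j$ be the span of the elements (2) with $i\le j$.

For $g\in B$ and $\mathfrak v\in\operatorname{Std}(\nu_j)$, consider
$$m_{\mathfrak u_j\mathfrak v}\,g-\sum_{\mathfrak w}r_{\mathfrak{vw}}(g)\,m_{\mathfrak u_j\mathfrak w}.$$
This element lies in the right ideal $B_Y$. By (F3), its Murphy expansion involves only shapes strictly dominating $\nu_j$. Its image in $B_Y/B_X$ therefore involves only elements (2) with $i<j$, so it lies in $I_{j-1}$.

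Thus every $I_j$ is a submodule, and the bijection of bases
$$m_{\mathfrak v}\longmapsto (m_{\mathfrak u_j\mathfrak v}+B_X)+I_{j-1}$$
defines a $B$-module isomorphism $S(\nu_j)\to I_j/I_{j-1}$. ∎

This also recovers the explicit form of the theorem in [M]. The element written there as $m_{(\mathsf T^\mu\cup\alpha_j)\mathfrak v}$ is a sum whose only term is $m_{\mathfrak u_j\mathfrak v}$.

## 4. Two by-products

Nothing in this section is needed for the Theorem.

The first by-product is the restriction rule stated in [AM, Proposition 1.9]. A gap in its original proof was later repaired in separate papers: [GKT] for $\ell=1$ and [M2] in general.

**Corollary 4.** *Let $|\nu|=n+1$, and let $\lambda_1\rhd\dots\rhd\lambda_c$ be the multipartitions obtained by removing a node from $\nu$. Then $S(\nu)$ has a filtration by $H_n$-submodules $0=J_0\subset\dots\subset J_c=S(\nu)$ with $J_j/J_{j-1}\cong S(\lambda_j)$.*

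*Proof.* Let $J_j$ be the span of the $m_{\mathfrak u}$ with $\operatorname{Shape}(\mathfrak u^-)\in\{\lambda_1,\dots,\lambda_j\}$. Fix $j$, and write $\lambda=\lambda_j$ and $\nu=\lambda\cup\alpha$.

The anti-automorphism $*$ fixing the generators interchanges $m_{\mathfrak{st}}$ and $m_{\mathfrak{ts}}$. So Lemma 1 gives $m_{\mathfrak t^\nu,\mathfrak s\cup\alpha}=h^*m_{\mathfrak t^\lambda\mathfrak s}$ for all $\mathfrak s\in\operatorname{Std}(\lambda)$. For $g\in A$, (F3) then gives
$$m_{\mathfrak t^\nu,\mathfrak s\cup\alpha}\,g\equiv\sum_{\mathfrak t}r_{\mathfrak{st}}(g)\,m_{\mathfrak t^\nu,\mathfrak t\cup\alpha}\pmod{BH_n^{\rhd\lambda}}.$$
By Proposition 3 and $*$, the module $BH_n^{\rhd\lambda}$ is spanned by the $m_{\mathfrak{vu}}$ with $\operatorname{Shape}(\mathfrak u^-)\rhd\lambda$. Reading off the coefficients of the $m_{\mathfrak t^\nu\mathfrak u}$, we find that in $S(\nu)$
$$m_{\mathfrak s\cup\alpha}\,g\equiv\sum_{\mathfrak t}r_{\mathfrak{st}}(g)\,m_{\mathfrak t\cup\alpha}\pmod{J_{j-1}}.$$
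So each $J_j$ is a submodule, and $J_j/J_{j-1}\cong S(\lambda_j)$. ∎

The second by-product is a dominance property of the kind that the second approach in §1 takes as input. For standard tableaux of equal size, write $\mathfrak v\unrhd\mathfrak u$ if, for every $k$, the shape occupied by $1,\dots,k$ in $\mathfrak v$ dominates the corresponding shape in $\mathfrak u$.

**Corollary 5.** *For every standard tableau $\mathfrak u$, the span of $\{m_{\mathfrak{vw}}:\mathfrak v\unrhd\mathfrak u\}$ is a right ideal.*

*Proof.* For size $1$ this is (F3). Let $\mathfrak u$ have size $n+1$ and shape $\nu$, and put $X=\{\mathfrak s:\mathfrak s\unrhd\mathfrak u^-\}$. By induction and Proposition 3, $B_X$ is a right ideal. The span in question is the intersection of $B_X$ with the ideal spanned by the Murphy elements whose shape dominates $\nu$. ∎
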